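\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mitt}{\mbox{ : }}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square $}\smallskip}

\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\cwe}{cwe}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\uc}{\underline{c}}
\newcommand{\ud}{\underline{d}}

\begin{document}

\LARGE
\begin{center}
{\bf The genus needed to determine a code.}
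\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\normalsize

\begin{abstract}
A linear code is determined up to equivalence by its genus-$m$ complete
weight-enumerator once $m$ reaches the dimension of the code.
It is shown that genus $(2+o(1))\sqrt{N/\log_2 q}$ already suffices for
every linear code of length $N$ over $\F_q$.
The order $\sqrt{N}$ is best possible, even within each of the
classical Types of self-dual codes.
Hence the number of leading eigenspaces of the Kneser-Hecke-operator
that are needed to separate all self-dual codes of length $N$
has exact order $\sqrt{N}$.
\end{abstract}

\section{Introduction}

This paper determines, up to a constant factor, the genus from which on
the complete weight-enumerator is a complete invariant of
linear codes of length $N$ over a finite field.

The genus-$m$ weight-enumerators of self-dual codes are the counterparts of
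Siegel theta-series of unimodular lattices (see \cite{Duke}, \cite{Runge},
\cite{NRS}).
The generalized Gleason theorem of \cite{NRS} describes the space that they
span. Nebe \cite{Nebe} describes the linear relations between them
in terms of the eigenspaces of the Kneser-Hecke-operator.
Neither result says when two individual codes can have the same
weight-enumerator.
The classical example is the pair $e_8\oplus e_8$, $d_{16}^+$, which
is separated in genus $3$ but not in genus $2$.
For a family ${\cal F}$ of codes of length $N$ let $g({\cal F})$ be the
least $m$ such that inequivalent codes in ${\cal F}$ always have different
genus-$m$ weight-enumerators.
A basis of a code $C$ shows up in its weight-enumerator of genus $\dim (C)$,
so $g({\cal F})\leq N/2$ for self-dual codes.
As far as I know, no general bound of smaller order than $N$ was available.
The corresponding result of Kitaoka \cite{Kitaoka} for lattices
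is also linear in the rank.

The true order of magnitude turns out to be $\sqrt{N}$.
Let $q$ be fixed and let $N$ tend to infinity. \\
(1) For the family of all linear codes of length $N$ over $\F_q$,
and hence for every subfamily,
$$g({\cal F}) \leq (2+o(1)) \sqrt{N/\log_2 q} .$$
A slightly larger genus makes the weight-enumerators of any
$2^{\varepsilon N}$ inequivalent codes of the same dimension
linearly independent (Theorem \ref{tmain}, Corollary \ref{cmain}).
\\
(2) For each of the six classical Types of self-dual codes in \cite{Nebe}
there is a constant $c>0$ with $g({\cal F}) \geq c \sqrt{N}$.
In fact exponentially many inequivalent codes share one
weight-enumerator of that genus (Theorem \ref{types}).
\\
(3) For the family of all binary linear codes
$$\lfloor \sqrt{N} \rfloor -12 \leq g({\cal F}) \leq (2+o(1))\sqrt{N},$$
where the lower bound comes from explicit pairs (Theorem \ref{binary}).
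The exact constant remains open.

The upper bound has two ingredients.
The first is that a relation between weight-enumerators of genus $m$
involves at least about $q^{m^2/2}$ subspaces of $\F_q^N$.
This is a $q$-analogue of the counting argument of Lov\'asz \cite{Lovasz}
and M\"uller \cite{Mueller} for edge reconstruction of graphs,
and as a statement on null designs of subspaces it is known
(see \cite{Cho}, \cite{Krotov}).
Since an equivalence class has at most $N!$ members, it gives
$g({\cal F}) = O(\sqrt{N\log N})$.
The second ingredient removes the logarithm:
after prescribing a few random words of a code and of its dual,
only $2^{2N+o(N)}$ members of each class remain.
Its proof borrows two devices from Babai, namely guessing the image of an
information set \cite{BCGQ} and fixing a random set of points \cite{Babai}.
The examples for the lower bound are in the spirit of the graphs of
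Cai, F\"urer and Immerman \cite{CFI}.

\section{The general setup.}\label{gen}

Let $\F = \F_q$ be a finite field of characteristic $p$.
A code is a subspace $C \leq \F^N$, and $C^{\perp}$ always denotes its dual
with respect to $x\cdot y = \sum_{i=1}^N x_iy_i$.
Two codes are equivalent if some permutation $\pi \in S_N$ of the coordinates
maps one onto the other. The stabilizer of $C$ in $S_N$ is $\Aut(C)$.
All logarithms are to the base $2$.

In this section ${\cal F}$ is a family of codes of length $N$ and
dimension $k$ that is closed under equivalence. The codes
need not be self-dual. The function
$$\dist(C,D) := k - \dim (C\cap D) $$
is a metric on ${\cal F}$, and the duals of two codes have the same
distance as the codes themselves.

\subsection{The filtration of ${\cal V}$.}

The notation follows \cite{Nebe}.
An $m$-tuple $\uc \in (\F^N)^m$ is viewed as an $m\times N$-matrix, and
$\mon(\uc)$ is the product of the variables $x_a$, where $a\in \F^m$ runs through
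the $N$ columns of $\uc$. So two tuples have the same monomial
if and only if they lie in the same $S_N$-orbit.
The genus-$m$ complete weight-enumerator of $C$ is
$$\cwe_m(C) = \sum_{\uc \in C^m} \mon (\uc) = \sum_X a_X(C) X .$$
Let ${\cal V}$ be the $\C$-vector space whose basis consists of the classes $[C]$,
$C\in {\cal F}$, and let ${\cal V}_m$ be the kernel of the linear
extension of $\cwe_m$ to ${\cal V}$. These kernels form a descending chain.

It is convenient to pass from classes to the codes themselves.

\begin{defn}
A function $f:{\cal F}\to \C$ has {\em strength $m$} if
$$\sum_{D\in {\cal F},\ \uc \in D^m} f(D) = 0 \quad
\mbox{ for all } \uc \in (\F^N)^m .$$
A pair $(\uc,\ud) \in (\F^N)^t\times (\F^N)^t$ {\em marks} the code $D$ if
$\uc \in D^t$ and $\ud \in (D^{\perp})^t$.
\end{defn}

Filling up tuples with zero vectors shows that strength $m$ implies strength
$j$ for $0\leq j\leq m$.

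\begin{lemma}\label{strength}
(i) For $v=\sum v_C[C] \in {\cal V}_m$ the function
$f_v(D) := v_D |\Aut(D)|$ has strength $m$.
\\
(ii) Let $f$ have strength $m\geq 2t$ and let $\uc,\ud \in (\F^N)^t$.
Then the function that agrees with $f$ on the codes marked by $(\uc,\ud)$
and vanishes elsewhere has strength $m-2t$.
\\
(iii) $\cwe_{2m}(C)$ determines
$\sum \mon (\uc,\ud)$, the sum over all $(\uc,\ud) \in C^m\times (C^{\perp})^m$.
\end{lemma}

\bew
(i) With $X:=\mon(\uc)$ the sum in the definition equals
$$\sum_{[C]} v_C\, |\{ \pi \in S_N \mitt \uc \in (\pi C)^m \}| =
|\Stab_{S_N}(\uc)| \sum_{[C]} v_C a_X(C) = 0 .$$
(ii) Let $\underline{e} \in (\F^N)^{m-2t}$ and let $\chi$ be a non-trivial
additive character of $\F$. For $\underline{u}\in (\F^N)^t$ multiply the
equation belonging to the $m$-tuple $(\uc,\underline{e},\underline{u})$
by $\chi(\sum_{i} u^{(i)}\cdot d^{(i)})$ and sum over $\underline{u}$.
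The sum of this character over $D^t$ is $q^{kt}$ if $\ud \in (D^{\perp})^t$
and $0$ otherwise. This gives the required equation for $\underline{e}$.
\\
(iii) Let $m\geq 1$ and $\cwe_{2m}(C) = \cwe_{2m}(C')$.
Then $\dim(C)=\dim(C')$. By (i) and (ii) with $v=[C]-[C']$ and $t=m$,
every pair $(\uc,\ud)$ marks $\pi C$ and $\pi C'$ for equally many
$\pi \in S_N$. Now divide by the order of the stabilizer of $(\uc,\ud)$.
\eb

\subsection{Kneser-Hecke-operators.}

For a family of self-dual codes the $d$-th Kneser-Hecke-operator of
\cite{Nebe} is $T_d([C]) = \sum_{\dist(C,D) = d} [D]$.
In this case equation \eqref{hecke} below says that
$\sum_d P(q^{-d}) T_d$ annihilates ${\cal V}_m$ for every polynomial $P$
of degree at most $m$.
The idea is to choose $P$ such that all coefficients except that of the
identity $T_0$ are tiny.

\begin{lemma}\label{support}
(cf. \cite{Cho}, \cite{Krotov})
A non-zero function $f$ of strength $m$ is non-zero on more than
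$\frac{1}{4} q^{m(m+1)/2}$ codes.
\end{lemma}

\bew
Choose $C$ such that $|f(C)|$ is maximal.
Summing the defining equations over $\uc \in C^j$ gives
$\sum_D f(D) |C\cap D|^j = 0$ for $0\leq j\leq m$. Hence
\begin{equation}\label{hecke}
\sum_{D\in {\cal F}} f(D) P(q^{-\dist(C,D)}) = 0
\quad \mbox{ if } \deg(P) \leq m .
\end{equation}
Take $P(x) := \prod_{j=1}^m (x-q^{-j})$.
Then $P(1) \geq \prod_{j\geq 1} (1-2^{-j}) > \frac{1}{4}$.
Moreover $P(q^{-d}) = 0$ for $1\leq d\leq m$, and
$|P(q^{-d})| \leq q^{-m(m+1)/2}$ for $d>m$.
So more than $\frac{1}{4} q^{m(m+1)/2}$ terms are needed in \eqref{hecke} to
cancel the term $D=C$.
\eb

\begin{cor}\label{easy}
If $q^{m(m+1)/2} \geq 4 s \cdot N!$, then the genus-$m$ weight-enumerators of any
$s$ pairwise inequivalent codes in ${\cal F}$ are linearly independent.
\end{cor}

\subsection{Counting equivalent codes.}

The aim is to replace $N!$ in Corollary \ref{easy} by an exponential function.
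For the rest of Section \ref{gen} the length $N$ exceeds a suitable absolute
constant, and all implied constants are absolute. Put
$$L:= \log N,\quad \delta := \lceil N/L^5 \rceil ,\quad
\omega := \lceil 5L^3 \rceil ,\quad \ell := 2\omega +4 ,\quad
t:= \lceil 3L^6 \rceil .$$
A vector is called {\em short} if its Hamming weight is at most $\ell$.

Let $I$ be an information set of a code $C$ and $I'$ its complement.
There is a matrix $A\in \F^{I\times I'}$ with
$$C = \{ (x,xA) \mitt x\in \F^I \}, \qquad
C^{\perp} = \{ (-Ay,y) \mitt y\in \F^{I'} \} .$$
In particular $I'$ is an information set of $C^{\perp}$, with matrix $-A^{T}$.
Given sets $J\subseteq \{1,\ldots ,N\}$ and $R\subseteq I$, define an
equivalence relation on $I$ as follows: $i\sim_R i'$ if the rows $i$ and $i'$
of $A$, restricted to $J\cap I'$, are congruent modulo the span of the
restricted rows with index in $R$.
For $R'\subseteq I'$ the relation $\sim_{R'}$ on $I'$ is defined in the
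same way, with $(C^{\perp},I')$ in place of $(C,I)$.
The unit vectors are denoted by $e_i$, and $\F^R$ is the span of
$\{e_i \mitt i\in R\}$.

\begin{lemma}\label{sample}
There is a set $J$ with $|J|\leq 2N/L^2$ such that the following statement
holds for $(C,I)$ and also for $(C^{\perp},I')$.
\\
For every $R\subseteq I$ with $|R|\leq 2\delta$ there is $Z\subseteq I'$ with
$|Z| \leq 2\delta\omega$ such that, whenever $i\sim_R i'$, some word of $C$
has its $I$-part in $e_i-e_{i'}+\F^R$ and at most $\omega$ non-zero
entries in $I'\setminus Z$.
\end{lemma}

\bew
Put each coordinate into $J$ independently with probability $L^{-2}$.
By Markov's inequality $|J|\leq 2N/L^2$ with probability at least
$\frac{1}{2}$. By symmetry it is enough to show that the statement for $(C,I)$
fails with probability at most $1/(N+1)$.

Let $h:=2\delta$. Consider sets $R_0\subseteq I$ and $J_0\subseteq I'$ with
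$|R_0|=|J_0|\leq h$ such that the $R_0\times J_0$-submatrix of $A$ is
invertible (both sets may be empty).
For $i,i'\in I$ there is then a unique word $w(i,i')\in C$ that has its $I$-part in
$e_i-e_{i'}+\F^{R_0}$ and vanishes on $J_0$.
Call a choice of $R_0$, $J_0$ and $h$ pairs $(i,i')$, not necessarily distinct,
{\em large} if the supports of the $h$ words $w(i,i')$ together contain at
least $h\omega$ elements of $I'$.
For a fixed large choice all these words vanish on $J\cap I'$ with
probability at most
$$\exp(-h\omega /L^2) \leq \exp(-5hL) \leq (N+1)^{-5h} .$$
There are at most $(N+1)^{4h}$ choices. So with probability at least
$1-1/(N+1)$ there is no large choice whose words all vanish on $J\cap I'$.
Assume that this is the case.

Given $R$, let $R_0\times J_0$ be an invertible submatrix of maximal size in
the $R\times (J\cap I')$-submatrix of $A$. A vector in the row space of the latter
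matrix that vanishes on $J_0$ is zero.
Therefore $w(i,i')$ vanishes on $J\cap I'$ whenever $i\sim_R i'$.
Start with $Z=\emptyset$. As long as there are $i\sim_R i'$ such that
$w(i,i')$ has more than $\omega$ non-zero entries in $I'\setminus Z$, add these
positions to $Z$.
During the first $h$ steps $|Z|$ stays below $h\omega$, since otherwise
the pairs used so far would give a large choice.
Hence the process stops after fewer than $h$ steps, with a set $Z$ as required.
\eb

\begin{prop}\label{count}
Let ${\cal D}$ be a set of mutually equivalent codes such that for all
$D,D'\in {\cal D}$
\\
(a) $\dist(D,D') \leq \delta$, and
\\
(b) all short vectors of $D+D'$ lie in $D$, and all short vectors of
$D^{\perp}+D'^{\perp}$ lie in $D^{\perp}$.
\\
Then $|{\cal D}| \leq 2^{2N+O(N/L)}$.
\end{prop}

\bew
Fix $C\in {\cal D}$, choose $I$ and $A$ as above and $J$ as in Lemma \ref{sample}.
For each $D\in {\cal D}$ choose $\pi_D\in S_N$ with $\pi_D C = D$.
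We split ${\cal D}$ twice and then show that each resulting piece
is, up to a permutation, contained in a group orbit of $p$-power length.

\underline{Step 1}:
Sort the codes $D$ according to the set $\pi_D(I)$ and the restriction of $\pi_D$
to $J$. There are at most $2^N N^{|J|} = 2^{N+O(N/L)}$ parts.
Consider one part, fix a member $D_0$, and let $\Sigma$ be the set of the
permutations $\pi_{D_0}^{-1}\pi_D$ with $D$ in this part.
Every $\sigma\in \Sigma$ preserves $I$ and fixes $J$ pointwise.
The codes $\sigma C$ are distinct, $C$ is one of them, and they satisfy (a) and (b).

\underline{Step 2}:
If $\sigma$ preserves $I$, then $\sigma C$ has the matrix $A^{\sigma}$ given by
$(A^{\sigma})_{\sigma(i),\sigma(j)} = A_{i,j}$, and the rank of
$A^{\sigma}-A$ is $\dist(C,\sigma C)$.
Let $\sigma \in \Sigma$. For $j\in J\cap I'$ we have
$$(A^{\sigma}-A)_{\sigma(i),j} = A_{i,j} - A_{\sigma(i),j} .$$
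So by (a) the differences of the rows $i$ and $\sigma(i)$ of $A$, restricted to
$J\cap I'$, span a space of dimension at most $\delta$.
Select a basis among these differences and let $R$ be the set of row indices involved.
Then $|R|\leq 2\delta$ and $i\sim_R \sigma(i)$ for all $i\in I$.
The same argument for $C^{\perp}$ gives $R'\subseteq I'$ with $|R'|\leq 2\delta$ and
$j\sim_{R'}\sigma(j)$ for all $j\in I'$.
Let $Z$ and $Z'$ be the sets attached to $R$ and $R'$ by Lemma \ref{sample} and put
$$Y:= R\cup Z\cup R'\cup Z' .$$
Now sort the elements of $\Sigma$ according to $R$, $R'$ and the restriction of
$\sigma$ to $Y$. The number of pieces is at most
$$(N+1)^{4\delta} N^{4\delta(\omega+1)} = 2^{O(N/L)} .$$
It remains to show that each piece has at most $2^N$ elements.

\underline{Step 3}:
Fix a piece, and thereby $R$, $R'$ and $Y$.
Let $U\leq C$ be spanned by the words of $C$ that have at most $\omega+2$ non-zero
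entries outside $Y$. Define $U'\leq C^{\perp}$ in the same way.
Let $G$ be the group of all permutations that preserve $I$, fix $Y$ pointwise,
map every class of $\sim_R$ and of $\sim_{R'}$ onto itself, and stabilize $U$ and $U'$.

If $\sigma_1,\sigma_2$ lie in the piece, then $\rho:=\sigma_1^{-1}\sigma_2$
belongs to $G$. Only the last condition needs an argument.
Let $c$ be one of the spanning words of $U$.
Since $\rho$ fixes $Y$ pointwise, the vector $\rho c-c \in C+\rho C$ has weight at
most $2\omega+4=\ell$. Condition (b) for $\sigma_1C$ and $\sigma_2C$ shows that
$\rho c-c\in C$. So $\rho c$ lies in $C$ and is again a spanning word of $U$.
Hence $\rho U=U$, and similarly $\rho U'=U'$.
As $\sigma_2 C=\sigma_1\rho C$, the size of the piece is at most the length of
the orbit of $C$ under $G$.

\underline{Step 4}:
We claim that $\rho C=C$ for every $\rho\in G$ whose order $o$ is prime to $p$.
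Let $U_I$ be the projection of $U$ to $\F^I$ and $U'_{I'}$ the projection of $U'$
to $\F^{I'}$. Both are $\rho$-invariant.
Since $i\sim_R\rho(i)$, Lemma \ref{sample} gives $e_i-e_{\rho(i)}\in U_I+\F^R$
for all $i\in I$. Because $\rho-1$ annihilates $\F^R$, it follows that
$(\rho-1)^2\F^I\subseteq U_I$.
Now $\rho$ acts semisimply, so it acts trivially on $\F^I/U_I$.
In the same way it acts trivially on $\F^{I'}/U'_{I'}$.

Put $\Delta:=A^{\rho}-A$. The inclusion $U\subseteq C\cap \rho C$ means that
$x\Delta=0$ for $x\in U_I$. The inclusion $U'\subseteq C^{\perp}\cap \rho C^{\perp}$
means that $\Delta y=0$ for $y\in U'_{I'}$.
So $\Delta$ defines a bilinear form on $\F^I/U_I\times \F^{I'}/U'_{I'}$, and therefore
$\Delta^{\rho}=\Delta$. Iterating gives
$$A=A^{\rho^o}=A+o\Delta ,$$
whence $\Delta=0$. This proves the claim.

The elements of order prime to $p$ generate a normal subgroup of $p$-power index in $G$.
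So the length of the orbit of $C$ is a power of $p$ that divides $N!$.
It is therefore at most $p^{N/(p-1)}\leq 2^N$.
\eb

Conditions (a) and (b) can be enforced by a random marking.

\begin{prop}\label{mark}
Let ${\cal S}\subseteq {\cal F}$ be a union of $s$ equivalence classes,
$1\leq s\leq N!$.
Then one of these classes has the following property.
For every code $C$ in it there is a pair $(\uc,\ud)\in C^t\times (C^{\perp})^t$
that marks at most $s\cdot 2^{2N+O(N/L)}$ codes in ${\cal S}$.
\end{prop}

\bew
Let $C\in {\cal S}$ minimize the number of short vectors in $C$ plus the number of
short vectors in $C^{\perp}$. This number only depends on the class.
Choose $(\uc,\ud)\in C^t\times (C^{\perp})^t$ uniformly at random.

A code $D$ is marked with probability $q^{-2t\dist(C,D)}$.
If $\dist(C,D)>\delta/2$, this is at most $2^{-t\delta}\leq 2^{-3NL}$,
whereas $|{\cal S}|\leq (N!)^2\leq 2^{2NL}$.
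A vector outside $C$ is orthogonal to all entries of $\ud$ with probability $q^{-t}$.
The same holds for a vector outside $C^{\perp}$ and the entries of $\uc$.
The number of short vectors is at most $(qN)^{\ell}\leq q^{\ell(L+1)}$, and
$\ell(L+1)=O(L^4)$.
Hence for large $N$ there is a pair $(\uc,\ud)$ such that
\begin{itemize}
\item every marked $D\in {\cal S}$ has distance at most $\delta/2$ from $C$, and
\item every short vector orthogonal to $\ud$ lies in $C$, and every short vector
orthogonal to $\uc$ lies in $C^{\perp}$.
\end{itemize}
Let $D,D'\in {\cal S}$ be marked by this pair. Then $\dist(D,D')\leq \delta$.
All short vectors of $D+D'$ lie in $C$ and all short vectors of
$D^{\perp}+D'^{\perp}$ lie in $C^{\perp}$.
In particular this applies to the short vectors of $D$ and of $D^{\perp}$.
By the minimal choice of $C$, the codes $D$ and $C$ therefore have the same
short vectors, and so do $D^{\perp}$ and $C^{\perp}$.
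This gives (b). Now apply Proposition \ref{count} to the marked codes in each of
the $s$ classes.
\eb

\subsection{The main theorem.}\label{main}

\begin{theorem}\label{tmain}
Assume that $s\leq N!$ pairwise inequivalent codes of length $N$ and of the same
dimension over $\F_q$ have linearly dependent genus-$m$ weight-enumerators. Then
$$m\leq \sqrt{\frac{4N+2\log s+O(N/\log N)}{\log q}}+O((\log N)^6) .$$
\end{theorem}

\bew
Let $0\neq v\in {\cal V}_m$ be a relation between these codes. We may assume that
$m\geq 2t$. The support ${\cal S}$ of $f_v$ is a union of at most $s$ classes.
Choose $C\in {\cal S}$ and $(\uc,\ud)$ as in Proposition \ref{mark} and
restrict $f_v$ to the marked codes.
By Lemma \ref{strength} the resulting function has strength $m-2t$.
It is non-zero because $C$ is marked. So Lemma \ref{support} yields
$$\tfrac{1}{4}\, q^{(m-2t)^2/2}\leq s\cdot 2^{2N+O(N/L)} ,$$
and the theorem follows by taking logarithms.
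\eb

\begin{cor}\label{cmain}
Fix $q$ and $\varepsilon>0$, let $N$ be sufficiently large and
$$m\geq (2+\varepsilon)\sqrt{N/\log q}.$$
(i) Two codes $C,D\leq \F_q^N$ are equivalent if and only if $\cwe_m(C)=\cwe_m(D)$.
\\
(ii) For any set of at most $2^{\varepsilon N}$ pairwise inequivalent codes
in $\F_q^N$ of the same dimension, the genus-$m$ weight-enumerators are
linearly independent.
\end{cor}

\bew
Part (ii) holds because $4+2\varepsilon<(2+\varepsilon)^2$.
It implies (i), since $\cwe_m(C)$ determines $|C|$.
\eb

For the classical Types of self-dual codes, Nebe \cite{Nebe} shows that
the orthogonal complement of ${\cal V}_m$ is the sum of the eigenspaces
${\cal Y}_0,\ldots ,{\cal Y}_m$ of $T_1$, where ${\cal Y}_j$ plays the role of the
cusp-forms of genus $j$.
So the components of $[C]$ in the first $O(\sqrt{N})$ of the spaces
${\cal Y}_0,\ldots ,{\cal Y}_{N/2}$ already determine the class $[C]$.

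\section{Classical Types.}

This section shows that the order $\sqrt{N}$ in Corollary \ref{cmain}
cannot be lowered, not even for the self-dual codes of one of the Types
$$q^E,\quad q^E_{\bf 1},\quad q^E_{\rm I},\quad q^E_{\rm II},\quad q^H,\quad q^H_{\bf 1}$$
of \cite{Nebe}, \cite{NRS}.
The letters $E$ and $H$ refer to the Euclidean and the Hermitian form.
The index ${\bf 1}$ requires the codes to contain the all-ones vector.
The indices I and II are used for even $q$, where II requires in addition that
$\sum_i c_i=\sum_{i<j}c_ic_j=0$ for all codewords $c$.
On the vectors with $\sum_ic_i=0$, the second sum is a quadratic form whose
associated bilinear form is the Euclidean one.

\subsection{Codes indexed by matrices.}

Let $(a_{\lambda},b_{\lambda})$, $\lambda\in \Lambda$, be a finite list of pairs of
column vectors in $\F^r$ such that the $a_{\lambda}$ span $\F^r$ and the
$b_{\lambda}$ span $\F^r$.
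The coordinates will be indexed by $\Lambda\times \F_p$, and
$\{\lambda\}\times \F_p$ is called a {\em block}. For $A\in \F^{r\times r}$ put
$$C_A:=\Big\{ (y_{\lambda}+\xi\, a_{\lambda}^Tx)_{(\lambda,\xi)} \mitt
x\in \F^r,\ y\in \F^{\Lambda},\ \sum_{\lambda}y_{\lambda}b_{\lambda}=Ax \Big\} .$$
A word determines its parameters $(x,y)$, and every $x$ occurs in $C_A$.
So the codes $C_A$ are distinct.
Let $H\leq \F^{r\times r}$ be the additive group generated by the matrices
$b_{\lambda}a_{\lambda}^T$.

The cyclic shift of the block $\lambda$ replaces $y_{\lambda}$ by
$y_{\lambda}+a_{\lambda}^Tx$ and leaves all other parameters unchanged.
Hence for every $B\in H$ some product of such shifts maps $C_A$ onto $C_{A+B}$
and preserves the parameter $x$ of each word.

\begin{lemma}\label{same}
Let $A,A'\in \F^{r\times r}$. Assume that for all $x_1,\ldots ,x_m\in \F^r$ there is
$B\in H$ with $Bx_i=(A'-A)x_i$ for $1\leq i\leq m$.
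Then $\cwe_m(C_A)=\cwe_m(C_{A'})$.
\end{lemma}

\bew
Sort the $m$-tuples of codewords according to their parameters $x_1,\ldots ,x_m$.
For given parameters, the tuples in $C_{A'}$ are the same as those in $C_{A+B}$.
The latter arise from the tuples in $C_A$ by one permutation of the coordinates.
\eb

\subsection{Self-dual codes with the same weight-enumerator.}

\begin{theorem}\label{types}
For each of the six Types there is a constant $c$ such that, for all
sufficiently large $m$, there are more than $2^N$ pairwise inequivalent codes of this Type
and of length $N=cm^2$ with the same genus-$m$ weight-enumerator.
\end{theorem}

\bew
Each of the Types contains a pair of neighbors, that is, two codes at distance $1$
(see \cite[Section 3]{Nebe}, where the neighbors of a code are counted).
Fix such a pair $E_1,E_2$, say of length $n_0$, and write
$$K:=E_1\cap E_2,\qquad E_1=K\oplus \F w_1,\qquad E_2=K\oplus \F w_2 .$$
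Put
$$\gamma:=\lceil 10\log q\rceil ,\qquad r:=4n_0p\gamma m,\qquad
|\Lambda|:=\gamma rm,\qquad N:=n_0p|\Lambda|=r^2/4 .$$

\underline{Step 1}:
Let $\Tr:\F\to \F_p$ be the trace. For a non-zero $M\in \F^{r\times r}$ and
uniformly random $a,b\in \F^r$, the probability that $\Tr(a^TMb)=0$ is at most
$\frac{3}{4}$. There are at most $q^{4rm}$ matrices of rank at most $2m$, and
$(3/4)^{\gamma}<q^{-4}$.
So the list $(a_{\lambda},b_{\lambda})$ can be chosen such that for every non-zero
$M$ of rank at most $2m$ some $\Tr(a_{\lambda}^TMb_{\lambda})$ is non-zero.
Taking $M$ of rank one shows that the $a_{\lambda}$ span $\F^r$ and so do the
$b_{\lambda}$.

Let $X\in \F^{r\times 2m}$ have independent columns.
The $\F_p$-linear map $H\to \F^{r\times 2m}$, $B\mapsto BX$, is onto.
Otherwise there would be $0\neq W\in \F^{2m\times r}$ with
$$0=\Tr(\tr(Wb_{\lambda}a_{\lambda}^TX))=\Tr(a_{\lambda}^TXWb_{\lambda})
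\quad \mbox{ for all } \lambda ,$$
although $M=XW$ is non-zero of rank at most $2m$.
By Lemma \ref{same} all $q^{r^2}$ codes $C_A$ have the same weight-enumerator of
genus $2m$.

\underline{Step 2}:
Let $n_1:=p|\Lambda|$ be the length of $C_A$, and let $C_A^*$ be its dual with respect
to the form of the Type. So $C_A^*$ is $C_A^{\perp}$ or the conjugate of $C_A^{\perp}$.
Define
$$D_A:=\{ (z_i+u_iw_1+u_i'w_2)_{i=1}^{n_1} \mitt z_i\in K,\ u\in C_A,\ u'\in C_A^* \}
\leq (\F^{n_0})^{n_1}=\F^N .$$
These codes are distinct and have dimension $n_1(n_0/2-1)+n_1=N/2$.
The code $D_A$ is the sum of the subcode $u'=0$ of $E_1^{n_1}$ and the subcode $u=0$
of $E_2^{n_1}$, and these two subcodes are orthogonal to each other.
Hence $D_A$ is self-dual, and it is doubly even if $E_1$ and $E_2$ are.
It contains the all-ones vector if $K$ does. So $D_A$ is of the given Type.

Fix tuples $\underline{u}\in C_A^m$ and $\underline{u}'\in (C_A^*)^m$.
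Their total contribution to $\cwe_m(D_A)$ is a product of $n_1$ factors, where the
$i$-th factor depends only on the $i$-th column of $(\underline{u},\underline{u}')$.
So this contribution only depends on $\mon(\underline{u},\underline{u}')$.
By Lemma \ref{strength} (iii) and Step 1, all codes $D_A$ have the same
genus-$m$ weight-enumerator.

\underline{Step 3}:
We claim that a given word of $D_{A_0}$ lies in $D_A$ as soon as $A-A_0$ satisfies
$2r$ suitable homogeneous linear equations.
Let $u\in C_{A_0}$ and $u'\in C_{A_0}^*$ be its components.
If $u$ has the parameter $x_0$, then $u\in C_A$ whenever $(A-A_0)x_0=0$.
The inner product of the word with parameters $(x,y)$ and $u'$ is a linear
function of $(x,y)\in \F^r\times \F^{\Lambda}$ that vanishes on the
parameters of $C_{A_0}$. So it has the form
$z^T(\sum_{\lambda}y_{\lambda}b_{\lambda}-A_0x)$ with $z\in \F^r$,
and $u'\in C_A^*$ whenever $z^T(A-A_0)=0$. This proves the claim.

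Now assume that the codes $D_A$ fall into at most $2^N$ equivalence classes, and let
${\cal S}$ be the union of these classes.
Proposition \ref{mark} gives a pair $(\uc,\ud)$ that marks some $D_{A_0}$ and
at most $2^{3N+O(N/L)}$ codes in ${\cal S}$.
A self-dual code is marked if and only if it contains $2t$ prescribed words,
namely the entries of $\uc$ and of $\ud$ (the latter conjugated in the Hermitian case).
By the claim at least
$$q^{r^2-4tr}\geq 2^{4N-8t\sqrt{N}}$$
of the codes $D_A$ are marked. Since $t=O(L^6)$, this is a contradiction for large $m$.
\eb

\begin{cor}\label{order}
Let ${\cal F}_N$ be the family of all self-dual codes of length $N$ of one of the six
Types. There is $c'>0$ such that
$$c'\sqrt{N}\leq g({\cal F}_N)\leq (2+o(1))\sqrt{N/\log q}$$
for all sufficiently large $N$ with ${\cal F}_N\neq \emptyset$.
\end{cor}

\bew
The upper bound is Corollary \ref{cmain}.
For the lower bound take $m$ maximal with $cm^2\leq N/2$.
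The lengths that occur for the Type are closed under addition, so they include all
large multiples of their greatest common divisor.
Hence there is a code $E$ of this Type of length $N-cm^2$.
Form the direct sums of $E$ with the codes of Theorem \ref{types}.
This multiplies the weight-enumerators of any given genus by one non-zero polynomial.
So they still agree in genus $m$ and still differ in genus $N$.
\eb

\subsection{Explicit binary codes.}

\begin{theorem}\label{binary}
For every $r\geq 2$ there are two inequivalent binary linear codes of length $r(r+23)$
with the same weight-enumerator of genus $r-1$.
In particular $g({\cal F})\geq \lfloor \sqrt{N}\rfloor-12$ for the family ${\cal F}$ of
all binary linear codes of length $N$.
\end{theorem}

\bew
Let $e_1,\ldots ,e_r$ be the unit vectors of $\F_2^r$ and $e_0:=e_{r+1}:=0$.
Use the following list of pairs $(a_{\lambda},b_{\lambda})$.
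$$
\begin{array}{|c|c|c|}
\hline
(a_{\lambda},b_{\lambda}) & \mbox{range} & \mbox{multiplicity} \\
\hline
\hline
(e_j,e_i) & 1\leq i<j\leq r & 1 \\
\hline
(e_j,e_{j+1}) & 0\leq j\leq r & 1 \\
\hline
(e_j+e_{j+1},e_j+e_{j+1}) & 1\leq j<r & 1 \\
\hline
(e_j,0) & 1\leq j\leq r & 7 \\
\hline
(0,e_j) & 1\leq j\leq r & 3 \\
\hline
\end{array}
$$
The codes $C_A$ have length $2|\Lambda|=r(r+23)$.
All matrices in $H$ have trace $0$, and $H$ contains every upper triangular matrix of
trace $0$. We compare $C_0$ and $C_E$, where $E:=e_1e_1^T$.

Given $x_1,\ldots ,x_{r-1}$, choose $z\neq 0$ orthogonal to all of them and let $i$ be
minimal with $z_i=1$. Then $e_iz^T$ is upper triangular of trace $1$.
So $B:=E+e_iz^T$ lies in $H$, and it agrees with $E$ on $x_1,\ldots ,x_{r-1}$.
By Lemma \ref{same} we have $\cwe_{r-1}(C_0)=\cwe_{r-1}(C_E)$.

To see that the two codes are inequivalent, consider their common subcode $C^0$
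defined by $x=0$. It is obtained from
$$Q:=\{ y\in \F_2^{\Lambda} \mitt \sum_{\lambda}y_{\lambda}b_{\lambda}=0 \}$$
by doubling each coordinate.
Every $b_{\lambda}$ has weight at most $2$, so the last line of the table shows that
$Q$ is spanned by words of weight at most $3$.
By the fourth line every word of $C_A$ with $x\neq 0$ has weight at least $7$.
Hence $C^0$ is the span of the words of weight at most $6$ in $C_A$, for every $A$.
The non-zero words of $Q^{\perp}=\{ (b_{\lambda}^Tz)_{\lambda} \mitt z\in \F_2^r \}$ have
weight at least $3$. So two coordinates agree on all of $C^0$ only if they
belong to the same block.

It follows that an equivalence $\pi$ from $C_0$ to $C_E$ preserves $C^0$ and permutes the
blocks. The induced permutation $\overline{\pi}$ of $\Lambda$ preserves $Q^{\perp}$.
It also preserves the code $\{ (a_{\lambda}^Tx)_{\lambda} \mitt x\in \F_2^r \}$, which
arises from any $C_A$ by adding the two entries in each block.
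Therefore there are $g_1,g_2\in \GL_r(\F_2)$ with
$$a_{\overline{\pi}(\lambda)}=g_1a_{\lambda} \quad \mbox{ and } \quad
b_{\overline{\pi}(\lambda)}=g_2b_{\lambda} \quad \mbox{ for all } \lambda .$$
The vector $e_j$ occurs $j+7$ times among the $a_{\lambda}$ and $r-j+4$ times among
the $b_{\lambda}$, while any other non-zero vector occurs at most once in each list.
So $g_1=g_2=1$, and $\overline{\pi}$ only permutes blocks that carry the same pair.
Such a permutation of blocks fixes $C_0$.
As $\pi$ differs from it by a product of shifts, $\pi C_0=C_B$ for some $B\in H$.
This is impossible, because $\tr(E)=1$.

The last assertion follows by taking $r=\lfloor \sqrt{N}\rfloor-12$ (if this is at
least $2$) and appending zero coordinates.
\eb

{\bf Application to lattices.}

Construction A turns a doubly even self-dual binary code $C$ into an even unimodular
lattice. Its Siegel theta-series of genus $m$ is obtained from $\cwe_m(C)$ by
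substituting theta-constants (see \cite{Duke}, \cite{Runge}).
By \cite{KKM}, inequivalent doubly even codes give non-isometric lattices
under Construction A. So Corollary \ref{order} for Type $2^E_{\rm II}$ has the
following consequence.

\begin{cor}
There is $c>0$ such that for all sufficiently large $N$ divisible by $8$ there are
non-isometric even unimodular lattices of rank $N$ with the same Siegel theta-series
in every genus $m\leq c\sqrt{N}$.
\end{cor}

The proof of Theorem \ref{tmain} relies on the finiteness of $S_N$ and does not
carry over to lattices. I do not know whether genus $O(\sqrt{N})$ suffices there.

\end{document}
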